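\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nuu}{\mathrm{nu}}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bishop-Phelps-Bollob\'as property for numerical radius]{The Bishop-Phelps-Bollob\'as property for numerical radius: exact moduli and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the modulus of the Bishop-Phelps-Bollob\'as property for numerical radius (BPBp-nu) of every real or complex $L_1(\mu)$ of dimension at least three is exactly $\eps^3/4$. The same formula holds for $C(K)$ when $K$ is metrizable or extremally disconnected. In contrast, we construct a separable scattered compact space $K$ such that $C(K)$ fails the BPBp-nu, which answers a question of Avil\'es, Guirao and Rodr\'iguez. We also show that on every infinite-dimensional Banach space, separable or not, the norms failing the BPBp-nu are dense among the equivalent norms, and that the weak BPBp-nu does not imply the BPBp-nu.
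\end{abstract}

\maketitle

\section{Introduction}

For a real or complex Banach space $X$, we denote by $B_X$, $S_X$, $X^*$ and $\mathcal{L}(X)$ its unit ball, unit sphere, dual and algebra of bounded operators. Put $\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}: x^*(x)=1\}$. The \emph{numerical radius} of $T\in\mathcal{L}(X)$ is
\[
v(T)=\sup\{|x^*Tx| : (x,x^*)\in\Pi(X)\}.
\]
The operators for which this supremum is attained are dense in $\mathcal{L}(X)$ when $X$ has the Radon-Nikod\'ym property \cite{AP}, but not in general \cite{Pay}. This paper deals with a quantitative form of that density. It is due to Guirao and Kozhushkina \cite{GK}, and its weak version to Kim, Lee and Mart\'in \cite{KLM}.

\begin{definition}
The space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for numerical radius} (\emph{BPBp-nu}) if to each $\eps\in(0,1)$ there corresponds $\eta>0$ with the following property. If $v(T)=1$, $(x,x^*)\in\Pi(X)$ and $|x^*Tx|>1-\eta$, then some $S\in\mathcal{L}(X)$ and $(y,y^*)\in\Pi(X)$ satisfy
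\[
|y^*Sy|=v(S)=1\quad\text{and}\quad \max\{\|y-x\|,\|y^*-x^*\|,\|S-T\|\}<\eps.
\]
The \emph{weak BPBp-nu} is defined by asking only for $|y^*Sy|=v(S)$ in place of $|y^*Sy|=v(S)=1$.
\end{definition}

We first recall what is known. The first examples were $c_0$ and $\ell_1$ \cite{GK} and the real space $L_1(\R)$ \cite{Fal}. The two main theorems of \cite{KLM} state that every $L_1(\mu)$ has the BPBp-nu, and that every \emph{separable} infinite-dimensional space has an equivalent norm failing the weak BPBp-nu. The proof of the first one gives an $\eta$ of order $\eps^{216}$. Acosta, Fakhar and Soleimani-Mourchehkhorti \cite{AFS} later obtained $\eta=\eps^8/2^{33}$ for classes of representable operators and finite $\mu$.

Avil\'es, Guirao and Rodr\'iguez \cite{AGR} proved that the real space $C(K)$ has the BPBp-nu, with $\eta=(\eps/6)^4$, if $K$ admits local compensation, and in particular if $K$ is metrizable. They asked whether every $C(K)$ has the property (\cite[Section~4.3]{AGR}, see also \cite[Question~9]{DGMR}). The version for compact operators does hold in every $C(K)$ \cite{GMMR}. In April 2026, Kim, Lee, Mart\'in and Rold\'an \cite{KLMR} settled the case of the real space $\ell_\infty$ and recorded the general question as open.

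The paper is organized as follows. Section~\ref{sec:modulus} recalls the modulus of the BPBp-nu and proves an inequality for measures. In section~\ref{sec:uc} we build a real uniformly convex and uniformly smooth space without the BPBp-nu. It separates the BPBp-nu from its weak version, which answers a question in \cite[Section~3]{KLM}. Section~\ref{sec:L1} contains the optimal form of the first theorem of \cite{KLM}: one may take $\eta=\eps^3/4$ in every $L_1(\mu)$, and no larger value works if the dimension is at least three. In section~\ref{sec:CK} we get the same modulus for real or complex $C(K)$ when $K$ is metrizable or extremally disconnected. Section~\ref{sec:examples} removes separability from the second theorem of \cite{KLM} and makes the new norm arbitrarily close to the given one. It also answers the question of \cite{AGR} in the negative. As a consequence, the BPBp-nu does not pass from $X^*$ to $X$, which answers the duality question in \cite[Section~2]{KLM}.

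We will use without mention that $v(T)=\|T\|$ for all operators on $L_1(\mu)$ and on $C(K)$ \cite{DMPW}. Compact spaces are Hausdorff, and $C(K)^*$ is identified with the space of regular Borel measures. We put $\sgn z=z/|z|$ for $z\neq0$ and $\sgn 0=1$. Results of \cite{KLM} are numbered as in the arXiv version.

\section{The modulus and an inequality for measures}\label{sec:modulus}

\begin{notation}[\cite{KLM}]
Let $\Pi_\nuu(X)$ be the set of triples $(y,y^*,S)$ such that $(y,y^*)\in\Pi(X)$ and $|y^*Sy|=v(S)=1$. The distance between two triples is the largest of the three norm distances. For $0<\eps<1$, the \emph{modulus} $\eta_\nuu(X)(\eps)$ is the infimum of $1-|x^*Tx|$ over all triples $(x,x^*,T)$ with $(x,x^*)\in\Pi(X)$ and $v(T)=1$ whose distance to $\Pi_\nuu(X)$ is at least $\eps$.
\end{notation}

Thus $\eta_\nuu(X)(\eps)$ is the best $\eta$ in the definition of the BPBp-nu. We may multiply $T$ by a scalar of modulus one. Hence the estimate $\eta_\nuu(X)(\eps)\geq\eps^3/4$ for all $\eps$ follows from this statement:
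\begin{itemize}
\item[$(*)$] if $0<t<1$, $v(T)=1$, $(x,x^*)\in\Pi(X)$ and $\re x^*Tx>1-t^3/4$, then the distance from $(x,x^*,T)$ to $\Pi_\nuu(X)$ is at most $t$.
\end{itemize}

For a scalar function $f$ with $|f|\leq1$ and $0<t<1$, we write
\[
f^{[t]}=\frac{f}{\max\{|f|,1-t\}}.
\]
Then $|f^{[t]}|\leq1$, $|f^{[t]}-f|\leq t$, and $f^{[t]}=\sgn f$ on $\{|f|\geq1-t\}$. The next lemma is the reason why the real and the complex moduli coincide.

\begin{lemma}\label{lem:key}
Let $\nu$ be a scalar measure on $\Omega$ with $\|\nu\|\leq1$, let $f$ be measurable with $|f|\leq1$, and let $0<t<1$. Suppose that $\re\int f\,d\nu\geq1-t^2/2$.
\begin{enumerate}
\item[(a)] Let $\varphi:\Omega\to[0,1]$ be measurable and equal to $1$ on $\{|f|>1-t\}$. Put $\sigma=\re(\varphi f\nu)$ and $c=\sigma(\Omega)$. Then $c>1/2$, and every measure $q$ with $0\leq q\leq\sigma^+$ and $q(\Omega)=c$ satisfies
\[
\bigl\|\nu-c^{-1}\,\overline{\sgn f}\;q\bigr\|\leq t.
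\]
\item[(b)] There is a probability $p\ll|\nu|$, concentrated on $\{|f|>1-t\}$, such that $\|\nu-\overline{\sgn f}\;p\|\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $\nu$ by $(\sgn f)\nu$ and $f$ by $|f|$, we assume that $f\geq0$. Put $\tau=\varphi|\nu|$, $r=\|\tau\|$ and $m=\|(1-\varphi)\nu\|$. Then $c\leq r\leq1-m$ and
\begin{equation}\label{eq:cm}
1-t^2/2\leq c+(1-t)m\leq1-tm.
\end{equation}
Hence $m\leq t/2$ and $c\geq1-t/2>1/2$. Write $\varphi\nu=w\tau$ with $|w|=1$, and $q=k\tau$ with $0\leq k\leq(\re w)^+$. Since $k\re w\geq k^2$, we have
\[
|w-k/c|^2\leq1-\frac{2c-1}{c^2}\,k^2.
\]
The Cauchy-Schwarz inequality gives $c^2\leq r\int k^2\,d\tau$. A second application of it, together with \eqref{eq:cm}, yields
\begin{align*}
\|\varphi\nu-q/c\|^2&\leq r\int|w-k/c|^2\,d\tau\leq r^2+1-2c\\
&\leq(1-m)^2-1+t^2+2(1-t)m=(t-m)^2.
\end{align*}
Therefore $\|\nu-q/c\|\leq m+(t-m)=t$.

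(b) Apply (a) with $\varphi=\chi_{\{|f|>1-t\}}$ and $q=c\,\sigma^+/\|\sigma^+\|$, and take $p=q/c$.
\end{proof}

\section{A uniformly convex and uniformly smooth space}\label{sec:uc}

Every space which is uniformly convex and uniformly smooth has the weak BPBp-nu \cite[Proposition~3.1]{KLM}. The weak property implies the BPBp-nu when $v$ is equivalent to the operator norm \cite[Proposition~3.3]{KLM} and, more generally, when the second numerical index is positive \cite[Theorem~4.2]{KLMM}. We show that some hypothesis is needed.

\begin{theorem}\label{thm:uc}
There is a real Banach space, isomorphic to $\ell_2$, which is uniformly convex and uniformly smooth and fails the BPBp-nu. In particular, the weak BPBp-nu does not imply the BPBp-nu.
\end{theorem}

The idea is that of Chebyshev's alternation theorem: the normalization $v(S)=1$ leaves almost no freedom near an operator whose values $x^*Tx$ equioscillate.

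\begin{proof}
For $n\geq2$, choose $g_n\in C^\infty(\R)$ such that
\[
|g_n|\leq1,\quad g_n(0)=1,\quad g_n(\theta+\tfrac\pi4)=-g_n(\theta),\quad g_n=1-\tfrac1n\ \text{ on }[\tfrac\pi{16},\tfrac{3\pi}{16}].
\]
The function $\psi_n(\theta)=\int_0^\theta g_n$ has period $\pi/2$, and $|\psi_n|\leq1$. Write $u_\theta=(\cos\theta,\sin\theta)$ and define $F_n(ru_\theta)=\frac12r^2e^{2\delta_n\psi_n(\theta)}$ on $\R^2$. We take $0<\delta_n\leq n^{-3}$ so small that the Hessian of $F_n$ lies between $\frac12 I$ and $2I$ away from the origin. Then $(2F_n)^{1/2}$ is a norm, and we call $X_n$ the resulting plane. If $|\cdot|$ is the Euclidean norm, then
\[
\tfrac12|y|^2\leq F_n(x+y)+F_n(x-y)-2F_n(x)\leq2|y|^2\qquad(x,y\in\R^2).
\]
The space $X=[\bigoplus_{n\geq2}X_n]_{\ell_2}$ is isomorphic to $\ell_2$. Summing the last inequalities over $n$ shows that it is uniformly convex and uniformly smooth.

Fix $n$, write $g,\psi,\delta$ for $g_n,\psi_n,\delta_n$, and decompose $X=X_n\oplus_2Z$. Let $J$ be the rotation of $\R^2$ by $\pi/2$. Differentiating the norm, we see that $\Pi(X_n)$ consists of the pairs
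\[
w_\theta=e^{-\delta\psi(\theta)}u_\theta,\qquad w_\theta^*=e^{\delta\psi(\theta)}\bigl(u_\theta+\delta g(\theta)Ju_\theta\bigr).
\]
So $\Pi(X)$ consists of the pairs $(y,y^*)=(aw_\theta+bz,\,aw_\theta^*+bz^*)$ with $a^2+b^2=1$ and $(z,z^*)\in\Pi(Z)$. The operator $T_n=\delta^{-1}J\oplus0$ satisfies $y^*T_ny=a^2g(\theta)$. Hence $v(T_n)=1$ and $w_{\pi/8}^*T_nw_{\pi/8}=1-1/n$.

Suppose that $S=T_n+R$ with $v(S)=1$ and $\|R\|\leq1/2$. All implied constants below are absolute. As $w_\theta$ and $w_\theta^*$ are both $u_\theta+O(\delta)$, we have
\begin{equation}\label{eq:expand}
y^*Sy=a^2\bigl(g(\theta)+Q(\theta)\bigr)+abL(\theta)+b^2z^*Rz+O(\delta),
\end{equation}
where $Q(\theta)=\inner{u_\theta,Ru_\theta}$ and $L(\theta)=\inner{u_\theta,Rz}+z^*Ru_\theta$, and $u_\theta$ is also regarded as a functional vanishing on $Z$.

Write $Q(\theta)=\alpha_0+\alpha_1\cos2\theta+\alpha_2\sin2\theta$. Take $b=0$ and $\theta=k\pi/4$ in \eqref{eq:expand}. Since $g(k\pi/4)=(-1)^k$ and $v(S)=1$, we get
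\[
\alpha_0+|\alpha_1|\leq O(\delta)\quad\text{and}\quad-\alpha_0+|\alpha_2|\leq O(\delta).
\]
Thus $Q=O(\delta)$. Next take $b=\pm\sqrt\delta$ and $\theta\in\{0,\pi/2\}$, where $g=1$. This shows that $L(0)$ and $L(\pi/2)$ are $O(\sqrt\delta)$. As $L$ is linear in $u_\theta$, we have $L=O(\sqrt\delta)$ for every $(z,z^*)$. Consequently,
\[
|y^*Sy|\leq a^2|g(\theta)|+b^2/2+O(n^{-3/2})\qquad\bigl((y,y^*)\in\Pi(X)\bigr).
\]
There is an absolute constant $\eps_0\in(0,1/2)$ such that, if $\|y-w_{\pi/8}\|<\eps_0$, then we can take $a>0$ and $|\theta-\pi/8|\leq\pi/16$. For such $y$ and large $n$,
\[
|y^*Sy|\leq1-1/n+O(n^{-3/2})<1.
\]
So for large $n$ the triple $(w_{\pi/8},w_{\pi/8}^*,T_n)$ is at distance at least $\eps_0$ from $\Pi_\nuu(X)$, and $\eta_\nuu(X)(\eps_0)=0$.
\end{proof}

\section{$L_1$ spaces}\label{sec:L1}

The following theorem is the sharp form of \cite[Theorem~4.1]{KLM}.

\begin{theorem}\label{thm:L1}
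Let $\mu$ be any measure. In both the real and the complex case,
\[
\eta_\nuu(L_1(\mu))(\eps)\geq\frac{\eps^3}{4}\qquad(0<\eps<1).
\]
If $\dim L_1(\mu)\geq3$, then equality holds for every $\eps$.
\end{theorem}

As in the earlier proofs, we begin by discarding the part of the support of the vector on which the operator behaves badly. We then avoid representing the operator by a kernel, and use instead two standard facts about $X=L_1(\mu)$. First, $X$ is isometric to an $\ell_1$-sum of $L_1$ spaces of finite measures \cite{Lac}, so we may assume that $X^*=L_\infty(\mu)$. Second, there is a projection $P$ from $X^{**}$ onto $X$ such that $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z\in X^{**}$ \cite[Section~IV.1]{HWW}.

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
\emph{Lower bound.} We check $(*)$. Let $\|T\|=1$ and $(f,g)\in\Pi(X)$ satisfy $\re\inner{Tf,g}>1-t^3/4$. After conjugating with the multiplication by $\sgn f$, we may assume that $f\geq0$. Then $g=1$ almost everywhere on $\{f>0\}$. Put
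\[
h=\re T^*g\leq1\quad\text{and}\quad A=\{f>0\}\cap\{h\geq1-t^2/2\}.
\]
Since $\frac{t^2}2\int_{A^c}f\leq\int f(1-h)<t^3/4$, we have $\int_{A^c}f<t/2$. For $B\subset A$ of positive measure, let $f_B=f\chi_B/\|f\chi_B\|$. Setting $g_1=g^{[t]}$, we obtain
\[
(f_A,g_1)\in\Pi(X),\qquad\|f_A-f\|=2\int_{A^c}f<t,\qquad\|g_1-g\|\leq t.
\]
For each such $B$ we have $\re\inner{Tf_B,g}=\int f_Bh\geq1-t^2/2$. Lemma~\ref{lem:key}(b), applied to the measure $(Tf_B)\mu$ and the function $g$, gives $p_B\in S_X$ with
\[
\inner{p_B,g_1}=1\quad\text{and}\quad\|p_B-Tf_B\|\leq t.
\]
For a finite partition $\pi$ of $A$ into sets of positive measure, define
\[
E_\pi x=x\chi_{A^c}+\sum_{B\in\pi}\Bigl(\int_Bx\Bigr)f_B,\qquad
S_\pi x=T(x\chi_{A^c})+\sum_{B\in\pi}\Bigl(\int_Bx\Bigr)p_B.
\]
Both operators are contractions, $\|S_\pi-TE_\pi\|\leq t$ and $\inner{S_\pi f_A,g_1}=1$. Direct the partitions by refinement modulo null sets. If $x/f$ is simple on $A$, then $E_\pi x=x$ for all sufficiently fine $\pi$. Such functions $x$ are dense, so $E_\pi x\to x$ for every $x\in X$.

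By Tychonoff's theorem, a subnet of $(S_\pi)$ converges pointwise in the weak$^*$ topology of $X^{**}$ to an operator $\widetilde S:X\to X^{**}$. It satisfies
\[
\|\widetilde S\|\leq1,\qquad\|\widetilde S-T\|\leq t,\qquad\inner{\widetilde Sf_A,g_1}=1.
\]
Define $R:X^{**}\to X$ by $Rz=Pz+\inner{z-Pz,g_1}f_A$. Then $\|R\|\leq1$, $R$ is the identity on $X$, and $\inner{Rz,g_1}=\inner{z,g_1}$. Hence $S=R\widetilde S$ satisfies
\[
\|S\|=\inner{Sf_A,g_1}=1\quad\text{and}\quad\|S-T\|=\|R(\widetilde S-T)\|\leq t.
\]
This proves $(*)$.

\emph{Upper bound.} If $\dim X\geq3$, there are disjoint sets $A_1,A_2,A_3$ of finite positive measure. Put $e_i=\chi_{A_i}/\mu(A_i)$, $a=\eps/2$, $f=(1-a)e_1+ae_2$, $g=1-\eps\chi_{A_3}$ and
\[
Tx=\Bigl(\int_{A_1}x\Bigr)e_1+\Bigl(\int_{A_2}x\Bigr)\bigl((1-a)e_1+ae_3\bigr).
\]
Then $(f,g)\in\Pi(X)$, $\|T\|=1$ and $\inner{Tf,g}=1-a^2\eps=1-\eps^3/4$. Let $(f_1,g_1,S)\in\Pi_\nuu(X)$ satisfy $\|f_1-f\|<\eps$ and $\|g_1-g\|<\eps$. We have to show that $\|S-T\|\geq\eps$.

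A norm-one function vanishing on $A_2$ is at distance at least $2a=\eps$ from $f$. So we can define $x=f_1\chi_{A_2}/\|f_1\chi_{A_2}\|$. Now $f_1$ is a convex combination of $x$, with positive weight, and an element of $B_X$. Hence $|\inner{Sx,g_1}|=1$. As $|g_1|<1$ almost everywhere on $A_3$, the function $Sx$ has norm one and vanishes on $A_3$. With $\alpha=|\int x|\leq1$, it follows that
\[
\|Sx-Tx\|\geq\bigl(1-\alpha(1-a)\bigr)+\alpha a\geq2a=\eps.\qedhere
\]
\end{proof}

\section{$C(K)$ spaces}\label{sec:CK}

Following \cite[Definition~2.1]{AGR}, a compact space $K$ \emph{admits local compensation} if, for every weak$^*$-continuous map $s\mapsto\sigma_s$ from $K$ into the real measures on $K$ of norm at most one, there is a weak$^*$-continuous map $s\mapsto q_s$ such that
\[
0\leq q_s\leq\sigma_s^+\quad\text{and}\quad q_s(K)=\max\{\sigma_s(K),0\}\qquad(s\in K).
\]
Every metrizable compact space has this property \cite[Theorem~3.2]{AGR}.

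\begin{theorem}\label{thm:CK}
Let $K$ be a compact space which admits local compensation or is extremally disconnected. In both the real and the complex case,
\[
\eta_\nuu(C(K))(\eps)\geq\frac{\eps^3}4\qquad(0<\eps<1).
\]
If $K$ has at least three points, then equality holds for every $\eps$.
\end{theorem}

The dual of any $L_1(\mu)$ is a $C(K)$ space with $K$ extremally disconnected \cite{Lac}. So the theorem covers the real and complex spaces $\ell_\infty$ and $L_\infty[0,1]$, as well as the complex space $C[0,1]$.

The gluing step in the proof comes from \cite{AGR}. We also use Gleason's theorem \cite{Gle}: a continuous map from a compact space onto an extremally disconnected compact space has a continuous right inverse. Extremally disconnected ranges were recently treated in \cite{ADLM} for the operator norm version of the property.

\begin{proof}
\emph{Lower bound.} Let $\|T\|=1$ and $(f,\mu)\in\Pi(C(K))$ satisfy $\re\mu(Tf)>1-t^3/4$. Fix $t'\in(t,1)$ and put $f_1=f^{[t']}$. The measure $\mu$ is concentrated on $\{|f|=1\}$, and $\mu=\overline{f_1}\,|\mu|$. Define
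\[
\nu_s=\overline{f_1(s)}\,T^*\delta_s,\qquad h(s)=\re\nu_s(f),\qquad U=\{h>1-t^2/2\}\cap\{|f|>1-t\}.
\]
The set $U$ is open. From $h\leq1$ and $\int h\,d|\mu|>1-t^3/4$ we get $|\mu|(K\setminus U)<t/2$. Choose a compact set $A\subset U$ with $|\mu|(K\setminus A)<t/2$, and put $\mu_1=\chi_A\mu/|\mu|(A)$. Then $(f_1,\mu_1)\in\Pi(C(K))$, $\|\mu_1-\mu\|<t$ and $\|f_1-f\|\leq t'$.

\emph{Claim.} There is a weak$^*$-continuous map $s\mapsto p_s$ from $\overline U$ into $B_{C(K)^*}$ such that $p_s(f_1)=1$ and $\|p_s-\nu_s\|\leq t$.

Note that Lemma~\ref{lem:key} applies to $\nu_s$ and $f$ for every $s\in\overline U$. Suppose first that $K$ is extremally disconnected. Then so is $\overline U$, which is clopen. The set
\[
\bigl\{(s,p)\in\overline U\times(B_{C(K)^*},w^*) : p(f_1)=1,\ \|p-\nu_s\|\leq t\bigr\}
\]
is compact, and it projects onto $\overline U$ by Lemma~\ref{lem:key}(b). Gleason's theorem gives the claim.

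Suppose now that $K$ admits local compensation. Take a continuous $\varphi:K\to[0,1]$ equal to $1$ on $\{|f|\geq1-t\}$ and to $0$ on $\{|f|\leq1-t'\}$. Let $q_s$ be associated with $\sigma_s=\re(\varphi f\nu_s)$ as above. Each $q_s$ is concentrated on $\{\varphi>0\}$, where $f_1=\sgn f$. By Lemma~\ref{lem:key}(a), the measures $p_s=\overline{f_1}\,q_s/\sigma_s(K)$, $s\in\overline U$, satisfy the claim.

Now take a continuous $\psi:K\to[0,1]$ equal to $1$ on $A$ and to $0$ outside $U$, and set
\[
Sx(s)=(1-\psi(s))\,Tx(s)+\psi(s)f_1(s)\,p_s(x),
\]
the last term being zero outside $U$. This defines a contraction on $C(K)$. As $|f_1|=1$ on $U$, we have $\|S-T\|\leq t$. Moreover, $Sf_1=f_1$ on $A$, so $\mu_1(Sf_1)=1$. Letting $t'\downarrow t$, we obtain $(*)$.

\emph{Upper bound.} Take distinct points $s_1,s_2,s_3$ and continuous functions $f,k:K\to[0,1]$ with $f(s_1)=f(s_2)=1$, $f(s_3)=1-\eps$, $k(s_1)=0$ and $k(s_2)=1$. Put $a=\eps/2$ and
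\[
\mu=(1-a)\delta_{s_1}+a\delta_{s_2},\qquad Tx=x(s_1)(1-ak)+x(s_3)\,ak.
\]
Then $(f,\mu)\in\Pi(C(K))$, $\|T\|=1$ and $\mu(Tf)=1-\eps^3/4$. Let $(f_1,\mu_1,S)\in\Pi_\nuu(C(K))$ satisfy $\|f_1-f\|<\eps$ and $\|\mu_1-\mu\|<\eps$. Then $\mu_1(\{s_2\})\neq0$, and so $|Sf_1(s_2)|=1$. Since $|f_1(s_3)|<1$, the norm-one measure $S^*\delta_{s_2}$ has no mass at $s_3$. Its distance to $T^*\delta_{s_2}=(1-a)\delta_{s_1}+a\delta_{s_3}$ is therefore at least $2a=\eps$.
\end{proof}

\section{Spaces failing the Bishop-Phelps-Bollob\'as property for numerical radius}\label{sec:examples}

We state the two results of this section and their consequences before giving the proofs. The first one improves \cite[Theorem~5.3]{KLM}.

\begin{theorem}\label{thm:renorm}
Let $(X,\|\cdot\|)$ be any infinite-dimensional real or complex Banach space, and let $0<\delta<1/2$. There is a norm $N$ on $X$ with
\[
(1-\delta)\|x\|\leq N(x)\leq(1+\delta)\|x\|\qquad(x\in X)
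\]
such that $(X,N)$ fails the weak BPBp-nu.
\end{theorem}

Finite-dimensional spaces have the BPBp-nu \cite[Proposition~2.2]{KLM}, so we get a characterization.

\begin{corollary}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is finite-dimensional;
\item[(ii)] every equivalent norm on $X$ has the BPBp-nu;
\item[(iii)] the norms with the weak BPBp-nu have nonempty interior in the set of equivalent norms on $X$.
\end{enumerate}
\end{corollary}

The dense set of norms given by Theorem~\ref{thm:renorm} need not be residual. On a superreflexive space, the norms which are uniformly convex and uniformly smooth form a residual set \cite[Section~II.4]{DGZ}, and they have the weak BPBp-nu. We leave open whether failure is generic on every space which is not superreflexive.

The second result shows that Theorem~\ref{thm:CK} does not extend to all compact spaces.

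\begin{theorem}\label{thm:counter}
There is a separable compact space $K$, whose second derived set is a single point, such that in both the real and the complex case
\[
\eta_\nuu(C(K))(\eps)=0\qquad\text{for every }0<\eps<1.
\]
Thus $C(K)$ fails the BPBp-nu and, as $v$ is the operator norm, also the weak BPBp-nu.
\end{theorem}

Since $C(K)^*$ is an $L_1$ space, Theorems \ref{thm:L1} and \ref{thm:CK} give the following.

\begin{corollary}
There is a Banach space $X$ failing the BPBp-nu such that $X^*$ and $X^{**}$ have it.
\end{corollary}

The proof of Theorem~\ref{thm:renorm} localizes two known ideas. One is that an operator cannot map a segment of a sphere injectively into a strictly convex sphere, which is behind the examples in \cite{AAGM,KLM}. The other is Kadets' device of flattening a norm and adding a weighted $\ell_2$ term \cite[Lemma~5.4]{KLM}. Here neither an $\ell_1$-sum decomposition nor a strictly convex norm is needed.

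\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
Fix $(e,e^*)\in\Pi(X)$ and a normalized basic sequence $u,w_0,w_1,\dots$ in $\ker e^*$. Extend its coordinate functionals to $u^*,w_0^*,w_1^*,\ldots\in X^*$, vanishing at $e$ and with norms bounded by some $M$. Let $Px=x-e^*(x)e-u^*(x)u$, and consider the continuous seminorms
\[
q(x)=\max\bigl\{|w_0^*(x)|,\tfrac12\|Px\|\bigr\},\qquad h(x)=\Bigl(\sum_{k\geq0}4^{-k}|w_k^*(x)|^2\Bigr)^{1/2},\qquad p=q+h.
\]
They vanish at $e$ and $u$. Also, $p\geq2|w_0^*|$ and
\begin{equation}\label{eq:flat}
p(aw_0+bw_n)\leq2+2^{-n}\qquad(|a|,|b|\leq1,\ n\geq1).
\end{equation}
Choose $\kappa\in(0,\delta)$ with $\kappa p\leq\delta\|\cdot\|$, and define
\[
N_0(x)=|e^*(x)|+\kappa p(x),\qquad N(x)=\max\{(1-\delta)\|x\|,N_0(x)\}.
\]
The norm $N$ satisfies the required estimates, and $N=N_0$ on an open neighbourhood $V$ of $e$. From now on, $\Pi$ and $v$ refer to $N$.

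Put $c=1/(2M)$ and, for $n\geq1$,
\[
T_nx=e^*(x)e+\tfrac\delta2\bigl(e^*(x)w_0+c\,u^*(x)w_n\bigr).
\]
If $N(x)\leq1$, then $|e^*(x)|\leq1$ and $|cu^*(x)|\leq1$. Hence $\|T_nx\|\leq1+\delta$ and, by \eqref{eq:flat}, $N(T_nx)\leq1+\kappa\delta+2^{-n}$. The functional $x_0^*=e^*+2\kappa w_0^*$ satisfies $(e,x_0^*)\in\Pi$. Therefore
\[
x_0^*T_ne=1+\kappa\delta\leq v(T_n)\leq1+\kappa\delta+2^{-n}.
\]
In particular, $1\leq v(T_n)\leq2$ and $x_0^*T_ne/v(T_n)\to1$. So it suffices to prove that, for some $\eps>0$ independent of $n$, no $S\in\mathcal{L}(X)$ and $(y,y^*)\in\Pi$ satisfy
\[
\|S-T_n\|<\eps,\qquad\|y-e\|<\eps,\qquad|y^*Sy|=v(S).
\]
Suppose that they do, with $\eps$ small. The implied constants below do not depend on $n$. Multiplying $y$ and $y^*$ by conjugate scalars of modulus one, we may assume that $e^*(y)>0$ and $\|y-e\|=O(\eps)$. In particular, $y\in V$.

\emph{Step 1: $Py=0$.} Since $N=N_0$ near $y$, for $x\in X$ and small $\tau>0$ we have
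\[
1+\tau\re y^*(x)\leq N_0(y+\tau x)\leq1+\tau N_0(x).
\]
Thus $|y^*|\leq N_0$. In particular, $y^*(u)=0$, $|y^*(e)|\leq1$ and $|y^*(Py)|\leq s$, where $s=\kappa p(y)=1-e^*(y)$. The equality $1=(1-s)y^*(e)+y^*(Py)$ then forces $y^*(e)=1$. The vector $z=e+u^*(y)u$ lies in $V$, and so $(z,y^*)\in\Pi$.

Now $z-y=se-Py$ has norm at most $(1+2/\kappa)s$, and $T_n(z-y)=sT_ne$. Hence
\[
y^*S(z-y)=s\bigl(y^*T_ne+O(\eps)\bigr)=s\bigl(y^*Sy+O(\eps)\bigr).
\]
It follows that $v(S)\geq|y^*Sz|\geq v(S)+s\bigl(v(S)-O(\eps)\bigr)$. As $v(S)\geq1-O(\eps)$, we conclude that $s=0$. So $Py=0$ and $y=z$.

\emph{Step 2: the contradiction.} For real $\tau$ close to $0$, the vector $y_\tau=y+\tau u$ lies in $V$, and $e^*(y_\tau)=1$, $p(y_\tau)=0$. So $(y_\tau,e^*+\phi)\in\Pi$ for every linear functional $\phi$ with $|\phi|\leq\kappa p$. Choosing $\phi$ by the Hahn-Banach theorem, we obtain
\[
N_0(Sy_\tau)\leq v(S)=|y^*Sy|\leq N_0(Sy).
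\]
The convex function $\tau\mapsto N_0(Sy_\tau)$ has a local maximum at $0$, so it is constant near $0$. It is a sum of three convex functions, and each of them must then be affine near $0$. In particular, for small $\tau>0$,
\[
h(Sy+\tau Su)+h(Sy-\tau Su)=2h(Sy).
\]
By the strict convexity of $\ell_2$, the sequences $(w_k^*(Sy))_k$ and $(w_k^*(Su))_k$ are linearly dependent. But $Sy=e+\frac\delta2w_0+O(\eps)$ and $Su=\frac{c\delta}2w_n+O(\eps)$, so
\[
w_0^*(Sy)\,w_n^*(Su)-w_n^*(Sy)\,w_0^*(Su)=\frac{c\delta^2}4+O(\eps)\neq0.
\]
This is a contradiction.
\end{proof}

For Theorem~\ref{thm:counter} we construct operators which are almost positive, but whose negative part cannot be removed in a weak$^*$-continuous way. Non-metrizable obstructions of a related kind appear in \cite{Ben} and in \cite[Section~4]{AGR}. Our almost disjoint family is modelled on the multiple gaps in the $n$-adic tree of Avil\'es and Todorcevic \cite{AT}.

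\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The compact space.} For $n\geq2$, let $D_n$ be the tree of finite sequences in $\{1,\dots,n\}$. We regard these trees as mutually disjoint, and consider the countable set
\[
\Gamma=\bigcup_{n\geq2}D_n\times\{*,0,1,\dots,n\}.
\]
For a branch $b\in\{1,\dots,n\}^{\N}$ of $D_n$, write $b|k=(b_1,\dots,b_k)$. Choose a letter $i(b)$ which occurs infinitely often in $b$, and split $\{k\geq0:b_{k+1}=i(b)\}$ into infinitely many infinite sets $M_{b,1},M_{b,2},\dots$. Put
\[
A_{b,0}=\{b|k:k\geq0\}\times\{*\},\qquad A_{b,j}=\{b|k:k\in M_{b,j}\}\times\{0,i(b)\}\quad(j\geq1).
\]
Let $\mathcal{A}$ be the family of all these sets, for all $n$ and $b$. Any two of its members have finite intersection.

For each $A\in\mathcal{A}$, add to $\Gamma$ a point $z_A$. The points of $\Gamma$ are declared isolated, and the basic neighbourhoods of $z_A$ are obtained by removing finitely many points of $A$ from $\widehat A=A\cup\{z_A\}$. This is the locally compact Mr\'owka-Isbell space of $\mathcal{A}$. Let $K$ be its one-point compactification, with added point $\infty$. Then $\Gamma$ is dense in $K$, the second derived set of $K$ is $\{\infty\}$, and each $\widehat A$ is clopen. By the Stone-Weierstrass theorem, $C(K)$ is the closed linear span of the functions $\mathbf 1$, $\chi_{\{s\}}$ $(s\in\Gamma)$ and $\chi_{\widehat A}$ $(A\in\mathcal{A})$.

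\emph{The operators.} For $n\geq2$ and $f\in C(K)$, define
\[
T_nf(d,*)=\frac1{n+1}\Bigl(\sum_{i=1}^nf(d,i)-f(d,0)\Bigr)\qquad(d\in D_n),
\]
and $T_nf(s)=\frac{n-1}{n+1}f(\infty)$ at all other points $s\in K$. This is a norm-one operator from $C(K)$ into $\ell_\infty(K)$. We have $T_n\mathbf 1=\frac{n-1}{n+1}\mathbf 1$ and $T_n\chi_{\widehat A}=0$ for all $A\in\mathcal{A}$. For $s\in\Gamma$, the function $T_n\chi_{\{s\}}$ is supported on at most one point of $\Gamma$. Hence $T_n$ maps $C(K)$ into $C(K)$.

\emph{Claim.} If $S\in\mathcal{L}(C(K))$ and $\|S\|=\|S^*\delta_\infty\|=1$, then $\|S-T_n\|=2$ for every $n\geq2$.

Fix $n$ and $\gamma>0$, and take $f\in B_{C(K)}$ with $\re Sf(\infty)>1-\gamma$. The compact set $\{\re Sf\leq1-\gamma\}$ does not contain $\infty$. So its trace on $D_n\times\{*\}$ is covered by a finite set and finitely many of the sets $A_{b,0}$. Choosing a long enough node $d_0\in D_n$ off the corresponding branches, we have $\re Sf(d,*)>1-\gamma$ for every $d$ extending $d_0$.

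Write $\nu_d=S^*\delta_{(d,*)}$. For $d$ extending $d_0$, the measure $|\nu_d|-\re(f\nu_d)$ is positive and has mass less than $\gamma$. Thus
\begin{equation}\label{eq:pos}
|\nu_d|(W)<\re\nu_d(f\chi_W)+\gamma\qquad\text{for every clopen set }W\subset K.
\end{equation}
Extend $d_0$ to a branch $b$ by the following rule: given $d=b|k$, let $b_{k+1}$ be an index $i\in\{1,\dots,n\}$ which maximizes $|\nu_d(\{(d,i)\})|$.

The points $(b|k,*)$ converge to $z=z_{A_{b,0}}$, so $\nu_{b|k}\to\nu=S^*\delta_z$ in the weak$^*$ topology. The clopen sets $\widehat{A}_{b,j}$, $j\geq1$, are pairwise disjoint. So one of them, say $W=\widehat{A}_{b,j}$, satisfies $|\nu|(W)<\gamma$. Since $f\chi_W$ is continuous, \eqref{eq:pos} gives $|\nu_{b|k}|(W)<2\gamma$ for all large $k$.

Take a large $k\in M_{b,j}$ and put $d=b|k$. Then $b_{k+1}=i(b)$, so both $(d,0)$ and $(d,b_{k+1})$ belong to $W$. By the choice of $b_{k+1}$, it follows that $|\nu_d(\{(d,i)\})|<2\gamma$ for all $i=0,1,\dots,n$. Hence the set $F=\{d\}\times\{0,\dots,n\}$ satisfies $|\nu_d|(F)<2(n+1)\gamma$. On the other hand, $\|\nu_d\|>1-\gamma$, and $T_n^*\delta_{(d,*)}$ is a norm-one measure concentrated on $F$. Therefore
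\[
\|S-T_n\|\geq1+\|\nu_d\|-2|\nu_d|(F)>2-(4n+5)\gamma.
\]
As $\gamma$ is arbitrary, the claim follows.

\emph{Conclusion.} We have $(\mathbf 1,\delta_\infty)\in\Pi(C(K))$, $v(T_n)=1$ and $\delta_\infty(T_n\mathbf 1)=1-\frac2{n+1}$. Let $(f,\mu,S)\in\Pi_\nuu(C(K))$ with $\|\mu-\delta_\infty\|<2$. Then $\mu(\{\infty\})\neq0$, and $|\mu(Sf)|=1=\|S\|$ forces $|Sf(\infty)|=1$. By the claim, $\|S-T_n\|=2$. So the distance from $(\mathbf 1,\delta_\infty,T_n)$ to $\Pi_\nuu(C(K))$ is at least $2$. We conclude that $\eta_\nuu(C(K))(\eps)\leq\frac2{n+1}$ for all $n$ and $\eps$.
\end{proof}

\end{document}
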